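\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\tw}{t_{\rm w}}
\newcommand{\tm}{\tau_{\rm m}}
\newcommand{\Xm}{X_{\rm m}}
\newcommand{\dq}{\int(dq)\,}
\newcommand{\Li}{\mathrm{Li}_2}

\begin{document}

\title{Fluctuation-dissipation relations in critical coarsening:\\
the magnetization crossover in closed form and at finite $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the asymptotic fluctuation-dissipation ratio $X^\infty(u)$ of a critical ferromagnet crosses over from its unmagnetized to its magnetized value as the scaled age $u$ grows. Below four dimensions this function was known for the magnetization only in the spherical model, in terms of three triple integrals. We solve that model for the full two-time correlator and obtain $X^\infty(u)$ in closed form. In $d=3$ its magnetized limit is $80/(64+15\pi)$. We prove that $X^\infty(u)$ overshoots this limit for every $2<d<4$, and that it has poles only up to a threshold dimension $d^*$, with $2.0086<d^*<2.0088$. We then calculate the crossover function of the $O(n)$ model for all $n$, to first order in $\epsilon=4-d$. At this order the overshoot is caused by the transverse modes: it occurs for every $n>1$ and is absent in the Ising class.
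\end{abstract}

\section{Introduction}

In an aging system the response $R(t,\tw)$ and the correlator $C(t,\tw)$ do not obey the equilibrium fluctuation-dissipation theorem. The violation is measured by the fluctuation-dissipation ratio (FDR) $X=TR/\partial_{\tw}C$, which in mean-field glasses defines an effective temperature~\cite{CKP}. For ferromagnets quenched to criticality, its limit $X^\infty$ at large and well-separated times is universal~\cite{GL,CGrev}.

This limit depends on the initial state. In mean-field theory it equals $1/2$ for unmagnetized and $4/5$ for magnetized states~\cite{GSPR,CGK}. A small initial magnetization $m_0$ sets a long timescale $\tm$~\cite{JSS,RD}, and the two values are the ends of a universal crossover function
\begin{equation}
X^\infty(u)=\lim_{m_0\to0}\,\lim_{t\to\infty}X(t,\tw=u\tm).
\end{equation}

Calabrese, Gambassi and Krzakala found this function in the Gaussian theory, where it is monotonic, and computed its $u\to\infty$ limit for the Ising class at one loop~\cite{CGK}. Calabrese and Gambassi extended the one-loop limit to the $O(n)$ model, and obtained the crossover of the \emph{transverse} modes at $n=\infty$~\cite{CG07}. The fully magnetized state has also been studied near $d=2$~\cite{FT}.

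The only non-Gaussian crossover function for the magnetization itself that we know of is due to Annibale and Sollich~\cite{AS08}, who built on their earlier work on the spherical model~\cite{AS06}. They expressed $X^\infty(u)$ through three triple integrals. From expansions and numerical evaluation they found that it overshoots its large-$u$ plateau and develops poles near $d=2$. They evaluated the correlator at finite $t/\tw$ only for $d>4$ and for $d\to2$. They also asked whether the overshoot occurs in genuinely short-range models, and proposed a calculation for the $O(n)$ model near $d=4$ as a test.

In this paper we complete the solution of the spherical model and carry out that test. In Sec.~\ref{sec:setup} we find the exact two-time correlator. In Sec.~\ref{sec:sph} we derive the closed form~\eqref{Xclosed} of $X^\infty(u)$ and determine its shape in every dimension $2<d<4$. Sec.~\ref{sec:On} gives the one-loop crossover function~\eqref{XOn} for arbitrary $n$. We discuss the results in Sec.~\ref{sec:disc}. The appendices contain the one-loop integrals and a comparison with earlier results.

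\section{Setup of calculation and exact solution for the correlator}
\label{sec:setup}

The spherical ferromagnet has $N$ real spins on a hypercubic lattice, with $\sum_iS_i^2=N$ and energy $\frac12S\cdot\Omega S$. The matrix $\Omega$ has eigenvalues $\omega=2\sum_a(1-\cos q_a)$. We write $\int(dq)$ for $N^{-1}\sum_q$ and for its large-$N$ limit. The constraint is enforced exactly, because fluctuations of the Lagrange multiplier affect the magnetization at leading order when $m_0\ne0$~\cite{AS06}.

We use the familiar rescaling of the spins by $g^{1/2}$~\cite{GL}, but let $g$ fluctuate. Let $W$ be a standard $N$-component Brownian motion and $B(t)$ a uniform field, and consider
\begin{equation}
d\sigma=-\Omega\sigma\,dt+\hat g^{1/2}\big(\sqrt{2T}\,dW+B\,dt\big),\qquad \hat g=\frac1N\sum_i\sigma_i^2 .
\end{equation}
By It\^o's formula, $S=\sigma/\hat g^{1/2}$ obeys
\[
dS=\mathcal P\big(-\Omega S\,dt+B\,dt+\sqrt{2T}\,dW\big)-T(1-N^{-1})S\,dt,
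\]
where $\mathcal P$ projects orthogonally to $S$. This is the Langevin equation on the sphere. We take the $\sigma_i(0)$ to be independent Gaussian variables with mean $m_0$ and variance $1-m_0^2$.

Let $\sigma_q$ be the unitary Fourier transform. At $B=0$ the intensities $y_q=|\sigma_q|^2$ obey a \emph{linear} equation,
\begin{equation}
dy_q=(\mathcal Ly)_q\,dt+dM_q,\qquad (\mathcal Ly)_q=-2\omega y_q+2T\dq y_q .
\label{lin}
\end{equation}
The $M_q$ are martingales. For any $a_q$ even in $q$, the sum $\sum_qa_q\,dM_q$ has quadratic variation $8T\hat g\sum_qa_q^2y_q\,dt$. Define
\begin{equation}
h_q(t)=(e^{\mathcal Lt}1)_q,\qquad G(t)=2T\dq h_q(t),\qquad U(t)=h_0(t)=1+\int_0^tG ,
\end{equation}
so that $\dot h_q=-2\omega h_q+G$. Since $\mathcal L$ is symmetric,
\begin{equation}
2T\dq h_q(t)h_q(t')=G(t+t'),
\label{semigroup}
\end{equation}
and the solution of~\eqref{lin} gives
\begin{equation}
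\hat g(t)=\frac1N\sum_q\Big[h_q(t)y_q(0)+\int_0^th_q(t-\tau)\,dM_q(\tau)\Big].
\label{ghat}
\end{equation}
For $N\to\infty$, with $c_0=(1-m_0^2)/2T$, the averages of $\hat g$ and of $y_{q\ne0}$ are
\begin{equation}
g=m_0^2U+c_0G,\qquad \Phi_q(t)=2T\Big[c_0h_q(t)+m_0^2\int_0^th_q\Big].
\label{gPhi}
\end{equation}

The magnetization is $\mu/\hat g^{1/2}$, where $\mu=\sigma_0/\sqrt N$ has mean $m_0$. Its fluctuation is therefore given to leading order by $g^{3/2}\delta m=g\,\delta\mu-\frac12m_0\,\delta\hat g$. The $q=0$ noise term of~\eqref{ghat} is $2m_0\int U(t-\tau)\,d\mu(\tau)$. Hence, apart from initial terms,
\begin{equation}
\sqrt N\,g(t)^{3/2}\delta m(t)=\int_0^tr(t,\tau)\sqrt{2Tg(\tau)}\,dW_0(\tau)
-\frac{m_0}{2\sqrt N}\sum_{q\neq0}\int_0^th_q(t-\tau)\,dM_q(\tau),
\label{dm}
\end{equation}
where
\begin{equation}
r(t,\tau)=g(t)-m_0^2U(t-\tau).
\end{equation}
The field enters in the same way as $dW_0$, so the response is
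\begin{equation}
R(t,\tw)=g(\tw)^{1/2}g(t)^{-3/2}\,r(t,\tw).
\label{R}
\end{equation}
The two terms in~\eqref{dm} are uncorrelated. The correlator $C=N\langle\delta m(t)\delta m(\tw)\rangle$ is thus
\begin{align}
\frac{[g(t)g(\tw)]^{3/2}}{2T}\,C(t,\tw)={}&\int_0^{\tw}d\tau\,g(\tau)\big[r(t,\tau)r(\tw,\tau)+m_0^2H(t,\tw,\tau)\big]\nonumber\\
&+c_0^3G(t)G(\tw)+\tfrac12c_0^2m_0^2G(t+\tw),
\label{C}
\end{align}
with $H=\dq h_q(t-\tau)h_q(\tw-\tau)\Phi_q(\tau)$. The second line comes from the initial fluctuations of $\mu$ and of the $y_{q\neq0}$, using $r(t,0)=c_0G(t)$ and~\eqref{semigroup}.

The key step is that the wavevector integral in $H$ can be eliminated. From~\eqref{semigroup} and~\eqref{gPhi},
\[
\dq h_q(t-\tau)\Phi_q(\tau)=c_0G(t)+m_0^2[U(t)-U(t-\tau)]=r(t,\tau).
\]
In particular $H(t,\tau,\tau)=r(t,\tau)$. Moreover, the terms containing $\omega$ cancel in the difference of the two time derivatives:
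\[
(\partial_{\tw}-\partial_t)H=G(\tw-\tau)\,r(t,\tau)-G(t-\tau)\,r(\tw,\tau).
\]
Integrating along a line of constant $t+\tw$ gives
\begin{equation}
H=r(t+\tw-\tau,\tau)+\int_\tau^{\tw}dy\,\big[G(y-\tau)\,r(t+\tw-y,\tau)-G(t+\tw-y-\tau)\,r(y,\tau)\big].
\label{H}
\end{equation}
Equations~\eqref{R}--\eqref{H} express $R$ and $C$ through the single function $G$, for all times, all $m_0$ and all $d$.

They also describe the longitudinal mode of the $n$-vector model at $n=\infty$. This correspondence was suggested in~\cite{AS08} and examined further in~\cite{GPS}, and it can be seen directly. Write the longitudinal component as $\sqrt n\,m+\psi$, and the local multiplier enforcing $|\varphi_i|^2=n$ as $z+\zeta/\sqrt n$. At leading order, $z$, $m$ and the transverse response and correlator $R_q$, $C_q$ obey the Gaussian equations of the spherical model. At the next order the uniform components of $\psi$ and $\zeta$ satisfy
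\begin{equation}
\dot\psi=-z\psi-m\zeta+\xi+B,\qquad
2m\psi+\eta=2\int_0^tdt'\dq R_q(t,t')C_q(t,t')\,\zeta(t').
\end{equation}
The second equation is the linearized constraint. In it, $\eta$ is the fluctuation of the summed squares of the transverse components at $\zeta=0$. It is Gaussian, is independent of the noise $\xi$, and has covariance $2\dq C_q(t,t')^2$. Expanding the spherical model in $N^{-1/2}$ gives the same two equations, with the modes $q\ne0$ in place of the transverse components. The two models therefore have the same $R$ and $C$.

\section{Crossover behaviour of the spherical model in $2<d<4$}
\label{sec:sph}

We now set $T=T_{\rm c}=[\dq\omega^{-1}]^{-1}$ and $\delta=(d-2)/2\in(0,1)$. As usual, non-integer $d$ means a density of modes proportional to $\omega^\delta$ at small $\omega$.

At $T_{\rm c}$ the Cauchy--Schwarz inequality gives $\mathcal L\le0$, so $G$ is completely monotone. The Laplace transform of $U$ is $s^{-1}[1-2T\dq(s+2\omega)^{-1}]^{-1}$, which is proportional to $s^{-1-\delta}$ at small $s$. The Tauberian theorem for monotone densities~\cite{Feller} then gives $U\sim{\rm const}\times t^\delta$, and allows this relation to be differentiated.

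With $\tm=\delta c_0/m_0^2\to\infty$, it follows that
\begin{equation}
\frac{g(y\tm)}{m_0^2U(\tm)}\to\gamma(y)=y^\delta+y^{\delta-1},\qquad
\frac{r(y\tm,v\tm)}{m_0^2U(\tm)}\to\bar r(y,v)=\gamma(y)-(y-v)^\delta .
\label{scal}
\end{equation}
The second line of~\eqref{C} and the first term of~\eqref{H} are smaller than the rest by a factor $\tm^{-\delta}$. With $u_t=t/\tm$, the full two-time scaling function is therefore
\begin{align}
\frac{C(t,\tw)}{2T\tm}={}&[\gamma(u_t)\gamma(u)]^{-3/2}\int_0^udv\,\gamma(v)\Big\{\bar r(u_t,v)\,\bar r(u,v)\nonumber\\
&+\delta\int_v^udy\,\big[(y-v)^{\delta-1}\bar r(u_t+u-y,v)-(u_t+u-y-v)^{\delta-1}\bar r(y,v)\big]\Big\}.
\label{Cscal}
\end{align}

To find the asymptotic FDR we return to the exact expressions and let $t\to\infty$ at fixed $\tw$. Then $G(t+y)/G(t)\to1$ and $G'(t)/G(t)\to0$, so the limit commutes with $\partial_{\tw}$. One has
\[
\frac{r(t,\tau)}{G(t)}\to c_0+m_0^2\tau,\qquad
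\frac{H}{G(t)}\to(c_0+m_0^2\tau)\,U(\tw-\tau)-\int_\tau^{\tw}dy\,r(y,\tau).
\]
When these are inserted in~\eqref{C}, the two terms proportional to $(c_0+m_0^2\tau)U(\tw-\tau)$ cancel. The right-hand side of~\eqref{C} becomes $G(t)E(\tw)$, where
\begin{align}
E(\tw)={}&g(\tw)\int_0^{\tw}d\tau\,(c_0+m_0^2\tau)g(\tau)-\frac{m_0^2}2\Big(\int_0^{\tw}g\Big)^2\nonumber\\
&+m_0^4\int_0^{\tw}d\tau\,g(\tau)\int_0^{\tw-\tau}U+c_0^3G(\tw)+\tfrac12c_0^2m_0^2 .
\end{align}
Together with~\eqref{R} this gives, at any finite age,
\begin{equation}
\lim_{t\to\infty}X(t,\tw)=\frac{(c_0+m_0^2\tw)\,g^3}{2gE'-3g'E}.
\label{Xexact}
\end{equation}

In the scaling limit~\eqref{scal} only Beta integrals remain. Define
\begin{equation}
\beta=\frac{\Gamma(\delta+1)^2}{\Gamma(2\delta+2)},\qquad
w=\frac1{\delta+2}-\frac1{2(\delta+1)^2}+\frac{\beta}{2(\delta+1)} .
\end{equation}
Up to the common factor $c_0\tm[m_0^2U(\tm)]^2u^{2\delta-1}$, the first three terms of $E$ are
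\[
(1+u)\Big(\frac1\delta+u+\frac{\delta u^2}{\delta+2}\Big),\qquad
-\frac{\delta u}2\Big(\frac1\delta+\frac u{\delta+1}\Big)^2,\qquad
\beta u^2\Big(1+\frac{\delta u}{2\delta+2}\Big),
\]
and the last two are negligible. The sum is
\[
P(u)=\frac1\delta+\Big(1+\frac1{2\delta}\Big)u+2(\delta+1)wu^2+\delta wu^3 .
\]
Equation~\eqref{Xexact} becomes $X^\infty=(1+u)^3(1+\delta u)/Q$, with $Q=[\delta+1+(\delta-2)u]P+2u(1+u)P'$. Explicitly,
\begin{align}
Q={}&1+\frac1\delta+\Big(\delta+\frac92-\frac1{2\delta}\Big)u+\Big[\delta+\frac12+2(\delta+1)(\delta+5)w\Big]u^2\nonumber\\
&+(\delta+4)w\big[(1+3\delta)u^3+\delta u^4\big].
\label{Q}
\end{align}
Dividing the two polynomials gives the closed form
\begin{equation}
\boxed{\;\frac1{X^\infty(u)}=\frac1\Xm+\frac{A_0+A_1u+A_2u^2}{(1+u)^3(1+\delta u)},\qquad \frac1\Xm=(\delta+4)w\;}
\label{Xclosed}
\end{equation}
where $\Xm$ is the magnetized plateau and
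\begin{gather*}
A_0=1+\frac1\delta-\frac1\Xm,\qquad A_1=\delta+\frac92-\frac1{2\delta}-\frac{\delta+3}\Xm,\\
A_2=\delta+\frac12-(\delta+1)(\delta+2)w=-\frac{b-1}{2(\delta+1)},\qquad
b=\frac{\Gamma(\delta+1)\Gamma(\delta+3)}{\Gamma(2\delta+2)} .
\end{gather*}
In $d=3$ one has $\Xm=80/(64+15\pi)\approx0.720$ and
\begin{equation}
\frac1{X^\infty(u)}=\frac45+\frac{3\pi}{16}+\frac{\big(\frac{11}5-\frac{3\pi}{16}\big)+\big(\frac65-\frac{21\pi}{32}\big)u+\big(\frac13-\frac{5\pi}{32}\big)u^2}{(1+u)^3(1+u/2)} .
\end{equation}

The shape of the crossover is fixed by the signs of the three coefficients, which are the same for all $0<\delta<1$.
\begin{itemize}
\item $A_2<0$. The pairs $(\delta+1,\delta+3)$ and $(2,2\delta+2)$ have the same sum, and the first is more widely spread. Strict log-convexity of $\Gamma$ therefore gives $b>1$.
\item $A_1<0$. Since $A_2<0$, we have $w>(\delta+\frac12)/[(\delta+1)(\delta+2)]$. Inserting this bound gives $A_1<-(1-\delta)(2-\delta)/[2\delta(\delta+1)(\delta+2)]$.
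\item $A_0>0$. Since $\beta=\int_0^1[y(1-y)]^\delta dy<1/(\delta+1)$, we have $w<1/(\delta+2)$. Hence $1/\Xm<1+2/(\delta+2)<1+1/\delta$.
\end{itemize}
The fraction in~\eqref{Xclosed} takes the value $c$ at the roots of
\[
A_0+A_1u+A_2u^2-c\,(1+u)^3(1+\delta u).
\]
By Descartes' rule of signs there is at most one positive root for $c\ge0$, and there are at most two for $c<0$. The fraction is positive at $u=0$ and tends to zero from below as $u\to\infty$. It follows that $1/X^\infty$ falls from $d/(d-2)$, crosses $1/\Xm$ once, passes through a single minimum and then rises to $1/\Xm$.

Thus \emph{the plateau is overshot in every dimension $2<d<4$}, with
\begin{equation}
X^\infty(u)-\Xm\simeq\frac{\Xm^2\,(b-1)}{2\delta(\delta+1)}\,\frac1{u^2}\qquad(u\to\infty).
\label{tail}
\end{equation}
If the minimum of $1/X^\infty$ is positive, $X^\infty$ has exactly one maximum. If it is negative, $X^\infty$ has exactly two poles and is negative between them.

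A single threshold separates these two cases. For $\delta\ge1/9$ all coefficients in~\eqref{Q} are positive, so there are no poles. For $\delta\le1/9$ we show that $\delta w$ increases with $\delta$. Its first two terms have derivative
\[
\frac2{(\delta+2)^2}-\frac{1-\delta}{2(1+\delta)^3}>0 .
\]
In terms of the digamma function $\psi$, its last term has logarithmic derivative
\[
\frac1{\delta(\delta+1)}-2[\psi(2\delta+2)-\psi(\delta+1)]>8-2[\psi(3)-\psi(1)]=5 .
\]
Every coefficient of $\delta Q$ then increases with $\delta$. As $\delta\to0$ we have $\delta Q\to1-u/2$, which is negative for $u>2$. Hence $Q$ has positive roots precisely when $d\le d^*$, for a unique $d^*>2$, where the two roots merge.

The threshold is easily bracketed. At $\delta=0.0044$,
\[
\delta Q\approx1.0044-0.48018u+0.024191u^2+0.008868u^3+0.0000385u^4 .
\]
This is convex for $u>0$, with minimum $+0.005$ near $u=3.4$. At $\delta=0.0043$ one finds instead $\delta Q(3.4)\approx-0.011$. Therefore
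\begin{equation}
2.0086<d^*<2.0088 .
\end{equation}

\section{Crossover behaviour of the $O(n)$ model in $d=4-\epsilon$}
\label{sec:On}

We now turn to the relaxational dynamics of an $n$-component field,
\begin{equation}
\partial_t\varphi=\nabla^2\varphi-(r_0+\lambda\varphi^2)\varphi+\xi+Be_1,
\end{equation}
in a large volume $V$, with $T=1$. Initially $\varphi=m_0e_1$; short-range initial fluctuations are irrelevant~\cite{JSS}. Let $m$ be the spatial average of $\varphi_1$. The loop expansion is an expansion in $\lambda$ at fixed $\lambda m^2$~\cite{CGK,CG07}.

To one loop, the modes $q\neq0$ are Gaussian with relaxation rate $q^2+p\lambda m^2$. Here $p=3$ for the $n_3=1$ longitudinal component, and $p=1$ for the $n_1=n-1$ transverse ones. If $c_q$ is the squared amplitude per component, these modes add $\lambda\sum_pn_pp\dq c_q$ to the relaxation rate of $m$. The term cubic in them first contributes at two loops. Linearizing in the fluctuations of $m$ and of the $c_q$ generates the one-loop tadpole, response bubble and correlation bubble.

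Put $Z=1/(2\lambda m^2)$, $k=2q^2$ and $\int_k=\int_0^\infty k\,dk$. In four dimensions $\lambda\int(dq)=\frac\kappa2\int_k$, with $\kappa=\lambda/32\pi^2$. The equations of motion are
\begin{equation}
\dot Z=1+\kappa\sum_pn_p\,pZ\!\int_kc_k-\sqrt\lambda\,(2Z)^{3/2}(\xi_0+B),\qquad
\dot c_k=2-\Big(k+\frac pZ\Big)c_k+{\rm noise}.
\label{eom}
\end{equation}
The noise $\xi_0$ has strength $2/V$. The squared amplitude of each real mode receives an independent noise of mean strength $8c_k$. The linear divergence of $\int_kc_k$ is removed by tuning $r_0$ to criticality, and the logarithmic one by renormalizing $\lambda$. At the fixed point~\cite{CGrev},
\begin{equation}
\kappa=\frac{\epsilon}{4(n+8)} .
\end{equation}
All first-order quantities are additive over components. Below, a symbol such as $j$ stands for $\sum_pn_pj_p$.

We measure time in units of $\tm$. At zeroth order $Z=x\equiv1+u$, and at first order
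\begin{equation}
Z=x+\kappa z,\qquad \dot z_p=j_p=px\int_kc_k .
\end{equation}
The integration constant in $z$ fixes the definition of $\tm$. We follow~\cite{CGK} and require, at small $u$,
\begin{equation}
m^{-2}\propto u^{-2\theta}\big[1+u^{1-12\kappa}+\dots\big],
\label{norm}
\end{equation}
where $\theta=(n+2)\kappa$ is the initial-slip exponent. For $n\to\infty$ this is the convention of Sec.~\ref{sec:sph}.

After a long time, the leading effect of any small perturbation is a time shift of $m(t)$. To compute this shift we borrow the idea of an asymptotic phase from the theory of oscillators~\cite{Kuramoto}. We look for a function of the state,
\[
\Theta=\Theta_0(Z)+\frac\kappa2\sum_pn_p\int_ka_k(Z)\,c_k,
\]
with $\dot\Theta=1$ under the noiseless flow. To first order this requires $\Theta_0'=1-\kappa\sum_pn_p\int_ka_k$ and $a_k'-(k+p/Z)a_k=-2pZ$. The solution that does not grow exponentially is
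\begin{equation}
a_k(Z)=2pZ^p\int_Z^\infty dv\,v^{1-p}e^{-k(v-Z)} .
\label{ak}
\end{equation}
With $\rho=\partial\Theta/\partial Z$ at fixed $c_k$, the condition $\dot\Theta=1$ reads
\begin{equation}
\rho\dot Z=1-\kappa\alpha,\qquad \alpha_p=\frac12\int_ka_k\dot c_k .
\label{rho}
\end{equation}

The linearized flow conserves
\[
\delta\Theta=\frac{\delta Z}{\dot Z}+\frac\kappa2\sum_pn_p\int_ka_k(\delta c_k-\dot c_k\delta Z).
\]
By~\eqref{eom} the bracket decays as $t^{-p}e^{-kt}$, and $a_k\le2pZ/k$, so the sum vanishes as $t\to\infty$. Hence $\delta m(t)\simeq\dot m(t)\,\delta\Theta$. Define equal-time covariances by
\[
8\lambda K=V\langle\delta\Theta\,\delta Z\rangle,\qquad 8\lambda K_k=V\langle\delta\Theta\,\delta c_k\rangle .
\]
Noise after $\tw$ is independent of $\delta m(\tw)=-\delta Z/[\sqrt\lambda(2Z)^{3/2}]$. For $t\to\infty$ we therefore have
\[
R\simeq-\dot m(t)\sqrt{8\lambda}\,\rho Z^{3/2},\qquad C\simeq-\dot m(t)\sqrt{8\lambda}\,KZ^{-3/2},
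\]
with $\rho$, $K$ and $Z$ evaluated at $\tw$. This gives
\begin{equation}
\frac1{X^\infty}=\frac{\dot K-\frac32K\dot Z/Z}{\rho Z^3}.
\label{XK}
\end{equation}

Because $\delta\Theta$ has no drift, $K$ and $K_k$ obey the linearized equations~\eqref{eom}, with the noise covariances as sources:
\begin{equation}
\dot K=2\rho Z^3+\kappa\sum_pn_pp\int_k(Kc_k+ZK_k),\qquad
\dot K_k=-\Big(k+\frac pZ\Big)K_k+\Big(\frac{pK}{Z^2}+a_k\Big)c_k .
\label{Keq}
\end{equation}
Both vanish at $u=0$. At zeroth order $K=K^{(0)}=(x^4-1)/2$.

The pair $(\dot Z,\dot c_k)$ solves the homogeneous part of~\eqref{Keq}. We therefore substitute $K=\dot Z\,(K^{(0)}+\kappa K^{(1)})$ and $K_k=\dot c_kK^{(0)}+L_k$. Using~\eqref{rho}, we find
\begin{gather}
\dot L_k+(k+p/x)L_k=a_kc_k-2x^3\dot c_k,\qquad \ell_p\equiv px\int_kL_k,\label{L}\\
K^{(1)}_p=4p+\int_1^xdy\,\big[6y^2z_p-4y^3j_p+\ell_p-2y^3\alpha_p\big].\label{K1}
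\end{gather}
The constant $4p$ follows from $K(0)=0$ and $j_p\simeq-2p/u$ at small $u$. The $1/u$ singularities of the integrand cancel. Both $\alpha_p$ and $\ell_p$ are ultraviolet finite.

We now insert $\dot K=2\rho Z^3+\kappa(\ell+K^{(0)}\,dj/dx)$ into~\eqref{XK}. With $s=1/(1+u)$, the result is
\begin{equation}
\boxed{\;\frac1{X^\infty(u)}=\frac54+\frac34s^4+\frac{\epsilon}{4(n+8)}\big[Y_3(s)+(n-1)Y_1(s)\big]+O(\epsilon^2)\;}
\label{XOn}
\end{equation}
where
\begin{equation}
Y_p=\frac{\ell_p+K^{(0)}\,dj_p/dx}{x^3}-\frac{3\mathcal B_p}{2x^4},\qquad
\mathcal B_p=K_p^{(1)}+K^{(0)}\Big(\alpha_p+3j_p-\frac{4z_p}x\Big).
\label{Ydef}
\end{equation}
A finite renormalization of $\lambda$ adds a multiple of $x$ to $z_p$. This cancels in $\mathcal B_p$, so the result is independent of the renormalization scheme.

The integrals are evaluated in Appendix~\ref{app:int}. They give
\begin{align}
Y_1={}&\frac{19}{72}-\frac5{12}s^2-\frac{13}{18}s^3+\frac{35}8s^4-\frac32s^5,\label{Y1}\\
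Y_3={}&-\frac{33}{16}-\frac{27}4s+\frac{45}8s^2+\frac94s^3+\frac{615}{16}s^4-\frac{39}2s^5-12s^6\nonumber\\
&-\frac94(1-s^4)(3-4s)\ln(1-s)-\frac{27}2s^4\ln s-27s^4\Big[\frac{\pi^2}6-\Li(s)\Big]\nonumber\\
&+\frac92\int_s^1dy\,F(y)\Big(5y^3+\frac{3s^4}y\Big).\label{Y3}
\end{align}
Here $\Li$ is the dilogarithm, and
\begin{equation}
F(y)=\int_y^1da\,a^3\int_0^\infty\frac{dv}{(v+a)^2(v+1-y)^2}
\label{F}
\end{equation}
lies between $0$ and $1$. It is given in closed form in~\eqref{Fclosed}. The result~\eqref{XOn} reproduces the known limits $u=0$, $u=\infty$ and $n=\infty$; see Appendix~\ref{app:cmp}.

We can now decide whether the overshoot survives at finite $n$. When $\ln(1-s)$ is expanded in~\eqref{Y3}, the terms of order $s$, $s^2$ and $s^3$ all cancel. Using $F(0)=10-\pi^2$, we obtain
\begin{equation}
Y_3(s)-Y_3(0)=\tfrac{27}2(11-\pi^2)\,s^4\ln(1/s)+O(s^4).
\label{Y3tail}
\end{equation}
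By contrast, $Y_1$ contains a negative term of order $s^2$. For large $u$ and small $\epsilon$, the leading deviations from the plateau are therefore
\begin{equation}
X^\infty(u)-\Xm\simeq\frac{n-1}{n+8}\,\frac{\epsilon}{15u^2}-\frac{12}{25u^4}.
\label{over}
\end{equation}
\emph{For every $n>1$ the plateau is overshot.} The maximum lies at
\begin{equation}
u_{\max}^2\simeq\frac{72}5\,\frac{n+8}{(n-1)\epsilon},\qquad
X^\infty(u_{\max})-\Xm\simeq\frac1{432}\Big(\frac{n-1}{n+8}\Big)^2\epsilon^2 .
\label{max}
\end{equation}
The height is of order $\epsilon^2$, but it is measured from the plateau. Two-loop terms enter it only through their own deviation from their $u\to\infty$ limit. They do not affect~\eqref{max}, under the usual assumption that this deviation decays as a power of $u$.

For $n=1$ the derivative of~\eqref{XOn} with respect to $s$ is $s^3[3+\kappa s^{-3}Y_3'(s)]$. The function $s^{-3}Y_3'$ is continuous on $(0,1)$. It tends to $+\infty$ as $s\to0$ by~\eqref{Y3tail}, and also as $s\to1$, where $Y_3'\simeq-36\ln(1-s)$. It is therefore bounded below. For small $\epsilon$, \emph{the first-order crossover function of the Ising class increases monotonically for all $u$.}

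The exponents have a simple interpretation. A $1/u$ correction to the magnetized regime would be a shift of the time origin, which cannot change a constant FDR. The remaining memory of the quench sits in the modes $q\ne0$, where $\delta c_k\sim u^{-p}e^{-ku}$. By~\eqref{eom} this changes $\dot Z$ by an amount of order $\kappa u^{-p-1}$. Longitudinal modes thus contribute at the same power $u^{-4}$ as the Gaussian term. Transverse modes relax more slowly and contribute $u^{-2}$, which dominates at large $u$ however weak the coupling.

\section{Discussion}
\label{sec:disc}

We have solved the crossover from unmagnetized to magnetized critical coarsening in two settings. For the spherical model, and equivalently the $n$-vector model at $n=\infty$, the results are exact. The correlator is given for all time ratios by~\eqref{Cscal}, and the asymptotic FDR by~\eqref{Xclosed}. The overshoot found in~\cite{AS08} occurs in every dimension $2<d<4$, and the poles are confined to $d\le d^*\approx2.0087$.

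Only the exponent $\delta$ entered Sec.~\ref{sec:sph}. The same formulae therefore hold for long-range couplings with $\omega\sim|q|^\varsigma$, on setting $\delta=d/\varsigma-1$. Magnetized initial states of that model were treated in the Gaussian approximation in~\cite{Dutta}. Here the poles can be reached in an integer dimension, for example in $d=1$ with $0.996<\varsigma<1$.

For finite $n$ the results hold to first order in $\epsilon$. Within that expansion they answer the question raised in~\cite{AS08}. The overshoot is a property of short-range models with a continuous symmetry, and it disappears when there are no transverse modes. The effect is small near $d=4$, and we do not claim that setting $\epsilon=1$ is quantitatively reliable. Whether higher orders produce a weaker overshoot in the Ising class, and whether the poles survive at finite $n$ near $d=2$, remain open.

\appendix
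\section{One-loop integrals}
\label{app:int}

At zeroth order,
\[
c_k=\frac2{x^p}\int_1^xdy\,y^pe^{-k(x-y)},\qquad
\dot c_k=\frac2{x^p}\Big[e^{-ku}+p\int_1^xdy\,y^{p-1}\Big(1-\frac yx\Big)e^{-k(x-y)}\Big].
\]
Every $k$-integral is of the form $\int_ke^{-ky}=y^{-2}$. We abbreviate $\Lambda=\ln(u/x)$ and $D=\pi^2/6-\Li(1/x)$, so that $d\Lambda/dx=1/(xu)$ and $dD/dx=-\Lambda/x$.

The function $j_p$ is the finite part of $2px^{1-p}\int_1^xdy\,y^p(x-y)^{-2}$. Choosing its arbitrary additive constant conveniently and imposing~\eqref{norm}, we have
\begin{align*}
j_1&=-2-\frac2u-2\ln u, & z_1&=-2x\ln u,\\
j_3&=-18-\frac6u-18\ln u-\frac{12}x-\frac3{x^2}, & z_3&=-18x\ln u+12\Lambda-18+\frac3x .
\end{align*}
At small $u$, $z_3\simeq-15(1+u)-6\ln u-18u\ln u$, which confirms~\eqref{norm}.

From~\eqref{ak} and~\eqref{rho},
\[
\alpha_p=2p\int_x^\infty dv\,v^{1-p}\Big[\frac1{(v-1)^2}+p\int_1^xdy\,\frac{y^{p-1}(1-y/x)}{(v-y)^2}\Big].
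\]
For $p=3$ we use
\[
\int_x^\infty\frac{dv}{v^2(v-y)^2}=\frac1{y^2x}+\frac1{y^2(x-y)}+\frac2{y^3}\ln\Big(1-\frac yx\Big).
\]
The results are
\[
\alpha_1=2+\frac2u-\frac2x,\qquad
\alpha_3=63-\frac{66}x+\frac9{x^2}+\frac6u+\Big(\frac{36}x-24\Big)\Lambda-36D .
\]

The two sources in~\eqref{L} give
\begin{align*}
\ell_p={}&4p^2x^{1-p}\int_1^xdy\int_1^ydy'\int_y^\infty dv\,\frac{(yy')^pv^{1-p}}{(x+v-y-y')^2}\\
&-px^{1-p}\Big[\frac{x^4-1}{u^2}+\frac p3\int_1^xdy\,y^{p-1}(3x^2+2xy+y^2)\Big].
\end{align*}
In the second line we used $3x^4-4x^3y+y^4=(x-y)^2(3x^2+2xy+y^2)$. The first line is elementary for $p=1$. For $p=3$, rescaling all variables by $x$ produces~\eqref{F}. Thus
\begin{align*}
\ell_1&=\frac29x^3-\frac83x-\frac{32}9-\frac4u,\\
\ell_3&=36x^3\int_{1/x}^1dy\,y^3F(y)-\frac{51}{10}x^3-\frac{12}u+\frac{15}{2x}+\frac{18}{5x^2},
\end{align*}
and
\begin{align*}
\ell_1+K^{(0)}\frac{dj_1}{dx}&=-\frac79x^3-\frac53x-\frac{14}9,\\
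\ell_3+K^{(0)}\frac{dj_3}{dx}&=36x^3\int_{1/x}^1dy\,y^3F(y)-\frac{141}{10}x^3+\frac{15}{2x}-\frac{12}{5x^2}-\frac3{x^3}.
\end{align*}
In~\eqref{K1} we integrate the terms containing $\ln u$, $\Lambda$, $D$ and $F$ by parts. The explicit $\ln u$ terms then cancel in $\mathcal B_p$, leaving
\begin{align*}
\mathcal B_1={}&-\frac{25}{36}x^4-\frac56x^2-\frac59x-\frac{35}{12}+\frac1x,\\
\mathcal B_3={}&9\int_{1/x}^1dy\,F(y)\Big(x^4y^3-\frac1y\Big)+18D+(x^4-1)\Big(\frac92-\frac6x\Big)\Lambda-9\ln x\\
&-\frac{321}{40}x^4+\frac92x^3-\frac{15}4x^2-\frac32x-\frac{165}8+\frac{57}{5x}+\frac6{x^2}.
\end{align*}
Inserting these into~\eqref{Ydef} yields~\eqref{Y1} and~\eqref{Y3}.

Finally we evaluate $F$. Let
\[
f(r)=\int_0^\infty\frac{dv}{(v+r)^2(v+1)^2}=\frac{1+r}{r(1-r)^2}+\frac{2\ln r}{(1-r)^3}.
\]
The substitution $a=(1-y)r$ in~\eqref{F} gives
\begin{equation}
F(y)=(1-y)\Big[\Pi\Big(\frac1{1-y}\Big)-\Pi\Big(\frac y{1-y}\Big)\Big],
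\label{Fclosed}
\end{equation}
where $\Pi'=r^3f$, that is,
\[
\Pi(r)=\frac{r^2}2+5r-\frac1{r-1}+\frac{r(9r-2r^2-6)}{(r-1)^2}\ln r+6\Li(1-r).
\]
In particular $F(0)=\Pi(1)-\Pi(0)=10-\pi^2$. For the plateau we need $\int_0^1y^3F$. We do the $y$-integral first at fixed $r$, and fold $r>1$ onto $r<1$ using $f(1/r)=r^3f(r)$. Partial fractions then give
\begin{equation}
\int_0^1dy\,y^3F=\int_0^1dr\,\frac{f(r)}{20r^2}\Big[\frac{r^{10}+5r^9+5r+1}{(1+r)^5}-(1-r)^4(1+4r)\Big]=\frac{19}{48}-\frac{\pi^2}{40}.
\label{I}
\end{equation}

\section{Comparison with previous results}
\label{app:cmp}

\emph{Spherical model.} Equation~\eqref{Xclosed} gives $X^\infty(0)=(d-2)/d$, as in~\cite{GL}. At $\delta=1$ it reduces to the Gaussian function of~\cite{CGK}. The plateau has the expansions $\Xm\simeq\frac45-\frac{19}{450}\epsilon$ and $\Xm\simeq\frac12+\frac5{16}(d-2)$ found in~\cite{AS08}. Equating $\Xm$ with the expression given there evaluates the triple integral $V_d$ of~\cite{AS06,AS08}:
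\[
V_d=\frac{(b-1)\,\Gamma(1-\delta)\,\Gamma(2\delta+3)}{\delta(\delta+1)^2\,\Gamma(\delta+3)} .
\]
This has the limits $V_4=5/6$ and $V_d\simeq1/\delta-3/2$ quoted in~\cite{AS08}.

As $\delta\to0$, the $v$-integral in~\eqref{Cscal} concentrates near $v=0$, and the second term in the braces tends to $v^\delta/(u+u_t)$. The integral becomes
\[
\frac1\delta\Big[\frac1{uu_t}+\frac1{2(u+u_t)}\Big],
\]
which is the leading term of the correlator obtained in~\cite{AS08}.

\emph{$O(n)$ model.} At $u=0$ we have $Y_1=2$ and $Y_3=6$. Hence $X^\infty=\frac12-\frac{n+2}{8(n+8)}\epsilon$, the known unmagnetized value~\cite{CG02}. At $u=\infty$, equation~\eqref{I} gives $Y_3(0)=\frac{219}{32}-\frac{9\pi^2}{16}$, so that
\[
\Xm=\frac45-\frac{1895+76n-162\pi^2}{1800(n+8)}\,\epsilon .
\]
For $n=1$ this is $\frac45\big[1-\big(\frac{73}{480}-\frac{\pi^2}{80}\big)\epsilon\big]$, the result of~\cite{CGK}. For $n\to\infty$ it is the value of~\cite{CG07,AS08}.

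The two calculations of this paper also check each other for all $u$. To first order in $\epsilon$, the coefficients in~\eqref{Xclosed} are
\[
\frac1\Xm=\frac54+\frac{19\epsilon}{288},\qquad A_0=\frac34+\frac{125\epsilon}{288},\qquad A_1=-\frac{7\epsilon}{18},\qquad A_2=-\frac{5\epsilon}{48}.
\]
These give $1/X^\infty=\frac54+\frac34s^4+\frac\epsilon4Y_1$, which is~\eqref{XOn} at $n=\infty$. Equivalently,
\[
X^\infty=\frac{4x^4}{5x^4+3}-\epsilon\,\frac{x^3\,(144+216u+48u^2+160u^3+95u^4+19u^5)}{18\,(5x^4+3)^2}.
\]
The same quintic appears in~\cite{AS08}. In the arXiv version of that paper its prefactor is four times larger, which conflicts with the limits $u\to0$ and $u\to\infty$ stated there. The scaled position of the maximum also needs correcting: by~\eqref{max} it is $\epsilon u_{\max}^2=72/5$ rather than $36/5$.

\end{document}
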